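\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\uq}{\underline{q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Optimal Symmetric Sums of Squares]{Optimal Symmetric Sums of Squares\\ over $k$-Subset Hypercubes}
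\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of certifying that a symmetric polynomial is non-negative on the hypercube indexed by the $k$-subsets of $[n]$, for $k\ge2$. Raymond, Saunderson, Singh and Thomas proved that a symmetric sum of squares (sos) of polynomials of degree $d$ has a certificate of size independent of $n$. We show that the optimal size is $(d^{k-1}/\log^k d)^d e^{O(d)}$, among all semidefinite formulations, and we correct their bound on the flags that are needed.

We then remove the hypothesis that the polynomial is a sos of low degree. Sampling certifies every non-negative symmetric polynomial of bounded degree and norm up to an error $O(1/f)$ with flags on $f$ vertices, or $O(d^{-1/k})$ in degree $d$, uniformly in $n$. Our main result is that both exponents are optimal: for every $\delta>0$, there is a single valid inequality between hypergraph densities on which every sos of degree $d$ has error $\Omega(d^{-1/k-\delta})$. In the worst case, flag algebras therefore converge with the same exponent as the enumeration of small hypergraphs.
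\end{abstract}

\maketitle

\section{Introduction}

Many questions in extremal combinatorics ask whether a symmetric polynomial is non-negative on $\cV_{n,k}:=\{0,1\}^{\binom nk}$, the set of $k$-uniform hypergraphs ($k$-graphs) on $[n]$. The standard computational approach is to search for a sum of squares (sos) by solving a semidefinite program (SDP). Razborov's flag algebras \cite{Raz} lead to programs of this kind whose size does not grow with $n$. In this paper, we determine how large such programs have to be, both for exact certificates and for certificates with a prescribed error.

We first fix some notation. Throughout, $k\geq2$ is fixed. Functions on $\cV_{n,k}$ are identified with square-free polynomials in variables $\xx_e$, $e\in\binom{[n]}k$. The group $\fS_n$ permutes the variables, $\sym$ denotes averaging over $\fS_n$, and $\pp$ is \emph{symmetric} if $\sym(\pp)=\pp$. We call $\pp$ \emph{$d$-sos} if it equals, on $\cV_{n,k}$, a sum of squares of polynomials of degree at most $d$. An identity that writes $\pp+\eps$ as a sos is a \emph{certificate with error $\eps$}.

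For a $k$-graph $F$, let $t(F,G)$ be the probability that a random map $V(F)\to V(G)$ is a homomorphism. A \emph{density expression} is a finite combination $P=\sum c_FF$. It is \emph{valid} if $P(G):=\sum c_Ft(F,G)\ge0$ for all $k$-graphs $G$. Its polynomial version is $P_n:=\sum c_F\mathsf t_F$, where $\mathsf t_F$ is the average of $\prod_{e\in E(F)}\xx_{h(e)}$ over injections $h:V(F)\to[n]$. Here we always assume that $n\ge|V(F)|$ for all $F$ in $P$. For every $G$ on $n$ vertices,
\begin{equation}\label{eq:inj}
|\mathsf t_F(G)-t(F,G)|\le \tbinom{|V(F)|}2/n .
\end{equation}

In \cite{RSST}, Raymond, Saunderson, Singh and Thomas adapted the symmetry reduction of Gatermann and Parrilo \cite{GP} to $\cV_{n,k}$. They showed that a symmetric $d$-sos polynomial is a \emph{flag sos}, and that it can be found by an SDP of size independent of $n$. Their flag SDP has size $2^{\Theta(d^k)}$, and their monomial spanning sets give $d^{O(d)}$. Brosch \cite{Bro} later carried out a full symmetry reduction using Specht modules.

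These results say nothing about a non-negative polynomial that is not $d$-sos. Lov\'asz and Szegedy \cite{LS} proved that every valid graph density expression is a limit of sums of squares. Levin and Chandrasekaran \cite{LC} showed that inspecting all graphs on $f$ vertices bounds the minimum of such an expression within $O(1/f)$. This bound makes no use of semidefinite constraints, and one might expect them to improve it substantially. For instance, optimal rates were recently announced for a fixed number of real variables \cite{B+}, and on a box the error is $O(d^{-4})$. On the negative side, Hatami and Norine \cite{HN} and Blekherman, Raymond, Singh and Thomas \cite{BRST} found valid expressions with no exact certificate, but gave no rate. The quantitative bound in \cite[Proposition~6.2]{RSST} concerns errors of order $n^{-4}$ for graphs, and it is asked there what happens for errors of order $1/n$.

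\subsection{Our results}
Our first result is the optimal form of the succinctness theorem of \cite{RSST}. The \emph{size} of an SDP is the sum of the sizes of its positive semidefinite (psd) blocks. The \emph{order} of a flag sos is the largest number of vertices in a product of two of its flags (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:exact}
Let $d\ge2$ and $n\ge2kd$.
\begin{enumerate}
\item Every symmetric $d$-sos polynomial on $\cV_{n,k}$ is a flag sos of order at most $2kd$, which can be found by an SDP of size at most
\[\left(\frac{d^{k-1}}{(\log d)^k}\right)^{d}e^{O(d)}.\]
\item The order $2kd$ cannot be lowered. Every SDP representation of the cone of symmetric $d$-sos polynomials has size at least $(d^{k-1}/(\log d)^k)^{d}e^{-O(d)}$.
\end{enumerate}
\end{theorem}

Theorem~4.9 of \cite{RSST} and its extension to hypergraphs assert that flags on $kd$ vertices suffice. Proposition~\ref{prop:counter} shows that this fails for every $d$. Order $2kd$ would have been a consequence of that assertion, and Theorem~\ref{thm:exact} establishes it by a different argument.

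Our main result drops the assumption that $\pp$ is $d$-sos, and finds the best possible exponent in the resulting error.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item For every $D$, there is $C=C(k,D)$ with the following property. If $\pp$ is symmetric of degree at most $D$, $0\le\pp\le1$ on $\cV_{n,k}$, and $kD\le f\le n$, then $\pp+C/f$ is an $f$-flag sos, and hence $\binom fk$-sos.
\item For every $\delta>0$, there are a valid density expression $P$ and a constant $c>0$ such that, for all $n$ and all $d,f\geq 1$,
\begin{align*}
P_n+\eps\text{ is $d$-sos}\ &\Longrightarrow\ \eps\ge c\,d^{-1/k-\delta},\\
P_n+\eps\text{ is an $f$-flag sos}\ &\Longrightarrow\ \eps\ge c\,f^{-1-k\delta}.
\end{align*}
\end{enumerate}
\end{theorem}

Part (1) is the sampling argument of \cite{LC}, made uniform on the finite hypercube. The new content is part (2). To our knowledge, no matching lower bound was known, even for graphs. It also settles the question of \cite{RSST} for certificates, in a nearly optimal form, since degree $\binom nk$ always suffices.

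\begin{corollary}\label{cor:finite}
For every $\delta>0$, there are symmetric polynomials $\pp_n:\cV_{n,k}\to[0,1]$ of bounded degree for which any certificates with error $O(1/n)$ need degree at least $n^{k-\delta}$, and flags on at least $n^{1-\delta}$ vertices, once $n$ is large.
\end{corollary}

To prove part (2), we construct a linear system with about $q^{k\ell}$ unknowns over $\FF_q$ that is far from solvable, but that sums of squares of degree $O(q^{k\ell-1})$ cannot refute. We store it in the edges of a $k$-graph with about $q^\ell$ classes of vertices. Each constraint is then checked through just one coincidence between two random vertices. As a result, the violations are visible at density $q^{-\ell-O(1)}$, where the $O(1)$ does not depend on $\ell$. One fixed density expression enforces this structure for all $q$ at once. Taking $\ell$ large gives the exponent $1/k$.

\subsection{Organization of the paper}
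In Section~\ref{sec:exact}, we recall flags and prove Theorem~\ref{thm:exact}. Section~\ref{sec:upper} contains the sampling bound. In Section~\ref{sec:linear}, we introduce and analyze the linear system. We turn it into a density inequality in Section~\ref{sec:ineq}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} discusses what remains open. Two auxiliary lemmas are proved in the appendices.

\section{Optimal certificates for symmetric sums of squares}\label{sec:exact}

In this section, we apply the Gatermann-Parrilo reduction with a choice of vectors that keeps the flags small. We then compare the size of the resulting SDP with the dimension of the cone that it describes.

\subsection{Preliminaries}\label{sec:prelim}
A \emph{flag} of size $f$ is a $k$-graph $F$ on $f$ vertices, $t$ of which are labeled $1,\dots,t$. Its \emph{type} is the $k$-graph induced on the labeled vertices. For an injection $\Theta:[t]\to[n]$, let
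\[\mathsf d_F^\Theta:=\sum_h\prod_{e\in E(F)}\xx_{h(e)}\prod_{e\in\binom{V(F)}k\setminus E(F)}(1-\xx_{h(e)}),\]
where $h$ runs over the injections $V(F)\to[n]$ that extend $\Theta$.

\begin{definition}
A \emph{flag sos} is a sum of terms $\EE_\Theta(\sum_Fa_F\mathsf d^\Theta_F)^2$, where the flags in each term have a common type and size. It is an \emph{$f$-flag sos} if all sizes are at most $f$. A term with $t$ labels and flags of size $f$ has \emph{order} $2f-t$, and the order of a flag sos is the largest order of a term.
\end{definition}

An $f$-flag sos is $\binom fk$-sos. Every monomial in a flag sos of order $N$ involves at most $N$ vertices. The next lemma is the argument of \cite[Section~4]{RSST}.

\begin{lemma}\label{lem:toflag}
Suppose $\mathsf b$ is fixed by all permutations that fix a $t$-set $L$ pointwise, and each of its monomials involves at most $j\le n-t$ vertices outside $L$. Then $\sym(\mathsf b^2)$ is a flag sos of order at most $t+2j$.
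\end{lemma}

\begin{proof}
Let $\Theta$ enumerate $L$. The orbit sum of a monomial of $\mathsf b$ is a multiple of $\sum_h\prod_{e\in E(F)}\xx_{h(e)}=\sum_{F'\supseteq F}\mathsf d^\Theta_{F'}$ for some flag $F$ of size $t+j$. Hence $\mathsf b=\sum_T\mathsf b_T$, where $\mathsf b_T$ is a combination of flag polynomials of type $T$ and size $t+j$. Distinct types have disjoint supports in $\cV_{n,k}$, so $\mathsf b^2=\sum_T\mathsf b_T^2$. Symmetrizing amounts to averaging over $\Theta$.
\end{proof}

Let $V$ be the space of functions of degree at most $d$, and let $m_\lambda$ be the multiplicity of the Specht module $S_\lambda$ in $V$.

\begin{theorem}[\cite{GP}; see {\cite[Theorem~A.8]{RSST}}]\label{thm:GP}
For each $\lambda\vdash n$, fix a non-zero $s_\lambda\in S_\lambda$, and let the entries of $\mathbf b_\lambda$ form a basis of $W_\lambda:=\{\phi(s_\lambda):\phi\in\operatorname{Hom}_{\fS_n}(S_\lambda,V)\}$. Then $\pp$ is symmetric and $d$-sos if and only if $\pp=\sum_\lambda\operatorname{tr}(Q_\lambda\sym(\mathbf b_\lambda\mathbf b_\lambda^\top))$ for some psd matrices $Q_\lambda$ of size $m_\lambda$.
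\end{theorem}

\subsection{The flags that are needed}
We take $s_\lambda$ to be a polytabloid (compare \cite{Bro}). It changes sign under each transposition within a column of its tableau, and it is fixed by all permutations of the entries in columns of length one \cite[Chapter~2]{Sag}.

\begin{proposition}\label{prop:order}
Let $n\geq 2kd$. If $m_\lambda\ne0$, then $\lambda_1\ge n-kd$. For every $\mathsf b\in W_\lambda$, the polynomial $\sym(\mathsf b^2)$ is a flag sos of order at most $2kd$.
\end{proposition}

\begin{proof}
Let $a=n-\lambda_1$, and let $L$ be the set of entries in the first $\lambda_2$ columns, so that $|L|=a+\lambda_2\le2a$. A non-zero $\mathsf b\in W_\lambda$ has the same symmetries as $s_\lambda$. If a monomial avoids two entries of one column, then their transposition fixes it and negates $\mathsf b$, so its coefficient is zero. Each monomial of $\mathsf b$ therefore involves at least $a$ vertices of $L$. It involves at most $kd$ vertices in total, so $a\le kd$, and at most $kd-a$ of its vertices lie outside $L$. Lemma~\ref{lem:toflag} gives order at most $2a+2(kd-a)$.
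\end{proof}

\begin{proposition}\label{prop:counter}
Let $d\ge1$, and let $M,M'$ be vertex-disjoint matchings with $d$ edges each. Then the $d$-sos polynomial $\pp=\sym((\xx^M-\xx^{M'})^2)$ is neither a flag sos of order less than $2kd$ nor a $kd$-flag sos.
\end{proposition}

\begin{proof}
The monomial $\xx^{M\cup M'}$ involves $2kd$ vertices and has a negative coefficient in $\pp$. This proves the first claim. In a $kd$-flag sos, only terms with no labels can contain this monomial. Such a term is $\mathsf g^2$, where $\mathsf g$ is symmetric and its monomials involve at most $kd$ vertices. The coefficient of $\xx^{M\cup M'}$ in $\mathsf g^2$ is $\binom{2d}d$ times the square of the coefficient of $\xx^M$ in $\mathsf g$, which is non-negative.
\end{proof}

The difficulty in the proof of \cite[Theorem~3.18]{RSST} is that a monomial need not involve all of the labeled vertices. Its flag can then have more than $kd$ vertices.

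\subsection{The size of the semidefinite program}
Let $\Gamma(j)$ be the number of isomorphism classes of $k$-graphs with at most $j$ edges and no isolated vertices. The following estimate goes back to Lupanov \cite{Lup} for graphs. We prove it in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
For $j\geq 2$, we have $\log\Gamma(j)=j\log\big(j^{k-1}/(\log j)^k\big)+O(j)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The statements about order follow from Theorem~\ref{thm:GP} and Propositions~\ref{prop:order} and~\ref{prop:counter}.

The sum $\sum m_\lambda^2=\dim\operatorname{End}_{\fS_n}(V)$ counts the orbits on ordered pairs of edge sets of size at most $d$. Such an orbit is determined by the union of the two sets, together with one of three choices for each edge. Hence $\sum m_\lambda^2\le9^d\Gamma(2d)$. By Proposition~\ref{prop:order}, at most $2^{kd}$ of the $m_\lambda$ are non-zero. The Cauchy-Schwarz inequality gives $\sum m_\lambda\le e^{O(d)}\sqrt{\Gamma(2d)}$.

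Conversely, every monomial of degree at most $2d$ is a product of two elements of $V$, and so is a difference of squares. The cone of symmetric $d$-sos polynomials therefore spans all symmetric functions of degree at most $2d$, a space of dimension $\Gamma(2d)$. If this cone is a linear image of an affine section of a product of psd cones of total size $s$, then $s^2\ge\Gamma(2d)$. Now apply Lemma~\ref{lem:count}.
\end{proof}

\section{Certificates for all non-negative symmetric polynomials}\label{sec:upper}

A \emph{kernel} is a symmetric function $W:\Omega^k\to[0,1]$ on a finite probability space. We write $t(F,W)=\EE\prod_{e\in E(F)}W(y_e)$, where the points $y_i$, $i\in V(F)$, are independent. Every $k$-graph is a kernel. The random $k$-graph $\mathbb G(n,W)$ is obtained by sampling $n$ points and then including each edge independently with the probability given by $W$. For every density expression $P$,
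\begin{equation}\label{eq:sample}
\EE\,P_n(\mathbb G(n,W))=P(W).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Write $\pp=P_n$, where $P=\sum c_FF$ involves pairwise non-isomorphic $k$-graphs with at most $D$ edges and no isolated vertices. By \eqref{eq:sample}, $0\le P(W)\le1$ for every kernel $W$.

The functions $t(F,\cdot)$ are linearly independent. To see this, regard the values of a kernel on $kD$ equally likely points as variables. The monomial $\prod_{e\in E(F)}W(e)$ occurs in $t(F,W)$, and it occurs in another $t(F',W)$ only if $F'$ has more vertices than $F$. By the equivalence of norms, $\sum|c_F|$ is bounded in terms of $k$ and $D$.

By \eqref{eq:inj}, $P_f(H)\ge-C/f$ for every $k$-graph $H$ on $[f]$. Regard $H$ as a fully labeled flag, so that $\mathsf d^\Theta_H$ takes values in $\{0,1\}$. Averaging over $f$-tuples of vertices gives
\[\pp+C/f=\sum_H\big(P_f(H)+C/f\big)\,\EE_\Theta(\mathsf d_H^\Theta)^2.\qedhere\]
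\end{proof}

\section{A linear system that needs high degree}\label{sec:linear}

In this section, we construct a linear system that is far from solvable but looks solvable to sums of squares. Explicit systems with these two properties are known \cite{HL}. We need one that is simple enough to be described by a fixed density expression.

Fix $m\ge2$ and a prime $q\ge5$. Put $\Delta=(q-1)/2$ and $h=\lfloor\Delta/2\rfloor$. Let $\cC$ be the space of polynomials in $\FF_q[T]$ of degree at most $\Delta$, and let $\cP=\cC^{\otimes m}$. We view their elements as functions on $\FF_q$ and $\FF_q^m$. A non-zero element of $\cC^{\otimes j}$ is non-zero on more than a $2^{-j}$ fraction of $\FF_q^j$. For $g\in\cC$, let $\nu(g)$ be the sum of the coefficients of $T^0$ and $T^h$. Let $\cP_i\subset\cP$ be the kernel of $\nu$ applied in the $i$th variable. All lines and hyperplanes below are parallel to the axes.

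\begin{definition}
Let $\varphi=(\varphi_1,\dots,\varphi_m)$, where $\varphi_i:\FF_q^m\to\FF_q$. A point $v$ is \emph{satisfied} by $\varphi$ if
\begin{enumerate}
\item the restriction of each $\varphi_i$ to each line through $v$ lies in $\cC$,
\item the restriction of each $\varphi_i$ to the line through $v$ in direction $i$ lies in $\ker\nu$, and
\item $\varphi_1(v)+\dots+\varphi_m(v)=1$.
\end{enumerate}
\end{definition}

These are linear equations in at most $m^2q$ of the \emph{unknowns} $\varphi_i(v')$.

\subsection{The system is far from solvable}
We use a weak form of the testability of tensor codes \cite{BS,Vid}, whose proof is recalled in Appendix~\ref{app:tensor}. Implied constants depend only on $m$.

\begin{lemma}\label{lem:tensor}
If the restriction of $g:\FF_q^m\to\FF_q$ to a random line lies outside $\cC$ with probability $\eta$, then $g$ agrees with an element of $\cP$ outside an $O(q\eta)$ fraction of the points.
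\end{lemma}

\begin{proposition}\label{prop:gap}
Every $\varphi$ leaves an $\Omega(1/q)$ fraction of the points unsatisfied.
\end{proposition}

\begin{proof}
Let $\eta$ be this fraction. In each direction, at most an $\eta$ fraction of the lines contain no satisfied point. By Lemma~\ref{lem:tensor}, $\varphi_i$ agrees with some $g_i\in\cP$ outside an $O(q\eta)$ fraction of the points. On all but an $O(q\eta)$ fraction of the lines in direction $i$, the restriction of $\varphi_i$ lies in $\ker\nu$ and agrees with $g_i$ at more than half of the points, hence everywhere. So applying $\nu$ to $g_i$ in the $i$th variable gives an element of $\cC^{\otimes(m-1)}$ that vanishes outside an $O(q\eta)$ fraction of the points. The same is true of $\sum g_i-1\in\cP$. If $q\eta$ is small enough, it follows that $g_i\in\cP_i$ and $\sum g_i=1$. Applying $\nu^{\otimes m}$ gives $0=1$.
\end{proof}

\subsection{The system is hard to refute}
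We follow the method of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch}, with the rank of a Hankel matrix playing the role of the number of equations in a derivation. Chiesa, Forbes and Spooner \cite{CFS} used a related rank argument to bound the number of queries needed to sum a polynomial.

Put $N=(h+1)^m\ge(q/4)^m$. For a linear functional $\psi$ on $\cP$, let $M_\psi$ be the $N\times N$ matrix with entries $\psi(T^{a+b})$, where $a,b\in\{0,\dots,h\}^m$. If $\psi$ is an evaluation at a point, then $M_\psi$ has rank one.

A linear form in the unknowns can be written as $\alpha(\varphi)=\sum_i\alpha_i(\varphi_i)$, where each $\alpha_i$ is a combination of evaluations. Let $|\alpha_i|$ and $|\alpha|=\sum|\alpha_i|$ count the non-zero coefficients. We say that $\psi$ \emph{explains} $\alpha$ if $\psi$ agrees with $\alpha_i$ on $\cP_i$ for every $i$.

\begin{lemma}\label{lem:rank}
If $\psi$ explains $\alpha$ and $\rank M_\psi\le N/2$, then $\rank M_\psi\le4|\alpha|$.
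\end{lemma}

\begin{proof}
On $\cP$ we have $\psi-\alpha_i=\nu\otimes\psi_i$, with $\nu$ in position $i$, for some functional $\psi_i$ in the other variables. The matrix $(\nu(T^{a+b}))_{0\leq a,b\le h}$ has ones on the antidiagonal and zeros below it, so it is invertible. Hence the column space of $M_\psi-M_{\alpha_i}$ has the form $U_i=\FF_q^{h+1}\otimes U_i'$, with the first factor in position $i$. Let $U$ be the column space of $M_\psi$. Since $\rank M_{\alpha_i}\le|\alpha_i|$, both $U$ and $U_i$ have codimension at most $|\alpha_i|$ in $U+U_i$.

Order $\{0,\dots,h\}^m$ lexicographically. Let $\ini(U)$ be the set of positions of the first non-zero coordinates of vectors in $U$. This operation preserves inclusions, and $|\ini(U)|=\dim U$. So $S=\ini(U)$ and $S_i=\ini(U_i)$ differ in at most $2|\alpha_i|$ elements. Moreover, $S_i=\{0,\dots,h\}\times\ini(U_i')$, since the right side is contained in the left side and has the same size. Thus the indicator of $S_i$ does not depend on the $i$th coordinate.

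The Efron-Stein inequality bounds the variance of a function on a product space by the sum over $i$ of its squared $L^2$ distances to the functions that do not depend on coordinate $i$. For the indicator of $S$, it gives
\[|S|(1-|S|/N)\le\sum_i|S\mathbin{\triangle}S_i|\le2|\alpha|.\]
Since $|S|=\rank M_\psi\le N/2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:pseudo}
Suppose $m^2q\le N/16$. There is a linear functional $\pE$ on the real functions of $\varphi$ such that $\pE1=1$ and
\begin{enumerate}
\item $\pE g^2\ge0$ if $g$ is a sum of functions of at most $N/32$ unknowns each,
\item $\pE g=0$ if $g$ depends only on the unknowns on the lines through a point $v$, and vanishes whenever $v$ is satisfied.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $\alpha$ \emph{derivable} if $|\alpha|\le N/16$ and $\alpha$ is explained by some $\psi$ with $\rank M_\psi\le N/4$. In this case put $\val(\alpha)=\psi(1)$. This is well defined: the difference of two such functionals explains $0$, so its matrix vanishes by Lemma~\ref{lem:rank}. The same lemma shows that if $\alpha,\beta$ are derivable and $|\alpha\pm\beta|\le N/16$, then $\alpha\pm\beta$ is derivable, with value $\val(\alpha)\pm\val(\beta)$.

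Let $\zeta=e^{2\pi i/q}$. The characters $\chi_\alpha(\varphi)=\zeta^{\alpha(\varphi)}$ form a basis of the complex functions of $\varphi$. Define $\pE\chi_\alpha=\zeta^{\val(\alpha)}$ if $\alpha$ is derivable, and $\pE\chi_\alpha=0$ otherwise. This functional commutes with complex conjugation, and $\pE1=1$.

In (1), we have $g=\sum c_\alpha\chi_\alpha$ with $|\alpha|\le N/32$. On these forms, derivability of $\alpha-\beta$ is an equivalence relation. Choosing a representative $\alpha_A$ in each class $A$, we get
\[\pE g^2=\sum_A\Big|\sum_{\alpha\in A}c_\alpha\zeta^{\val(\alpha-\alpha_A)}\Big|^2\ge0 .\]

In (2), the derivable forms supported on the given unknowns form a vector space on which $\val$ is linear. On functions of these unknowns, $\pE$ is therefore the average over the solutions of the equations $\alpha(\varphi)=\val(\alpha)$, as one checks on characters. These equations include all the conditions for $v$ to be satisfied. Indeed, the first two conditions are explained by $\psi=0$, and the third by evaluation at $v$. Hence $\pE g=0$.
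\end{proof}

\section{An inequality that needs large flags}\label{sec:ineq}

We now prove Theorem~\ref{thm:main}(2). We first allow several sorts of vertices. Next we encode the linear system by a quadratic function of a Boolean array. Finally, we write down an expression that forces the vertices to index such an array. Fix $\ell\ge1$ and put $m=k\ell$. Implied constants may depend on $k$ and $\ell$.

\subsection{Several sorts of vertices}
A \emph{model} with sorts $1,\dots,S$ consists of finite probability spaces $\Omega_1,\dots,\Omega_S$ and a function $W_e:\prod_{i\in e}\Omega_i\to[0,1]$ for each $k$-set $e$ of sorts. A \emph{sorted expression} is a linear combination of densities of $k$-graphs whose vertices are assigned sorts, with $k$ distinct sorts on each edge. We remove the sorts by recognizing them from their degrees, a standard device for finitely forcible graphons (see, e.g., \cite{CKM}).

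\begin{lemma}\label{lem:unsort}
For every sorted expression $P$, there are a density expression $P'$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item If $P\ge0$ on all models, then $P'$ is valid.
\item Every model $\mathcal W$ gives a kernel $W'$ with $P'(W')=c_0P(\mathcal W)$. The space of $W'$ depends only on the $\Omega_i$, and each value of $W'$ is a fixed function of at most one value of the $W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $W'$ on $2S+1$ parts of equal mass: two signed copies $\Omega_i^\pm$ of each $\Omega_i$, and a point $*$. On $k$ points with a set $e$ of distinct sorts and signs $\epsilon_1,\dots,\epsilon_k$, put $W'=\frac12(1+\epsilon_1\cdots\epsilon_k(2W_e-1))$. Put $W'(y,*,\dots,*)=a_i^\pm$ for $y\in\Omega_i^\pm$, and $W'=0$ in all other cases. Averaging over signs shows that $\deg(y):=\EE\,W'(y,\cdot,\dots,\cdot)$ depends only on the part of $y$, and not on the model. For generic constants $a_i^\pm\in[0,1]$, the $2S+1$ degrees are distinct. Let $w_i$ be the square of a polynomial that is $1$ at the degree of $\Omega_i^+$ and $0$ at the other degrees.

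Given any kernel, weight its points by $w_i(\deg y)$ to obtain a measure of total mass $\mu_i$. After normalization, these measures and the kernel form a model. Let $P'$ be $\prod_i\mu_i^{n_0}$ times the value of $P$ on this model, where $n_0$ exceeds the number of vertices in every term of $P$. Powers of degrees are represented by pendant edges, so $P'$ is a density expression. It vanishes if some $\mu_i=0$. This proves (1). For $W'$, we recover the model $\mathcal W$ and $\mu_i=1/(2S+1)$, which proves (2).
\end{proof}

We may equip a model with any number of $[0,1]$-valued functions of $j<k$ points of distinct sorts, including constants. To do so, add $k-j$ new sorts for each function, and average the corresponding $W_e$ over them. Products of these functions are represented by using fresh vertices for each factor. The only restrictions concern functions of exactly $k$ points: each set of sorts carries just one, and it cannot occur twice at the same tuple of variables in a product. All expressions below obey these restrictions.

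\subsection{Boolean arrays}
Let $\cL=\{v_1,\dots,v_m,\tau,s,w,u\}$ be a set of \emph{labels}. Split $v_1,\dots,v_m$ into $k$ blocks $\cL_1,\dots,\cL_k$ of size $\ell$, and add $\tau,s,w,u$ to $\cL_1$. Each block has size at most $r:=\ell+4$. For a large integer $q$, not necessarily prime, put $\uq=\{0,\dots,q-1\}$. An \emph{array} is a function $X:\uq^{\cL}\to\{0,1\}$.

We think of $\tau$ as the name of a table. Given $v$ and $w$, the $s$th entry of table $\tau$ is the integer $\sum_uX(v,\tau,s,w,u)$. There are tables $G_{ij}$ and $H_{ij}$ for $i,j\in[m]$. They are meant to hold the coefficients of $\varphi_i$ on the line through $v$ in direction $j$, and the steps of Horner's rule for evaluating it at $v$. For every $v$ and $w$, we impose the equations
\begin{equation}\label{eq:horner}
\begin{gathered}
H_{ij}(w)-v_jH_{ij}(w+1)-G_{ij}(w)+qC(w)=0,\\
H_{ij}(\Delta+1)=0,\qquad H_{ij}(0)-H_{i1}(0)=0,\\
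G_{ii}(0)+G_{ii}(h)-qC(0)=0,\qquad \textstyle\sum_iH_{i1}(0)-qC(0)=1 .
\end{gathered}
\end{equation}
Here $H_{ij}(q)=0$, and each of the equations containing $C$ has its own table $C$ of carries. The names of the tables are fixed distinct non-negative integers.

A \emph{selector} is the indicator $\sigma$ of one of the conditions
\begin{gather*}
\tau=\text{a given name},\qquad s=w,\qquad s=w+1,\qquad s=0,\\
2s=q+1,\qquad (q-4s-1)(q-4s-3)=0,\qquad sw=q .
\end{gather*}
Each condition reads $\Phi_\sigma=0$, where $\Phi_\sigma$ is an integer polynomial of degree at most two in $q$ and the labels of $\cL_1$. For odd $q$, the fifth and sixth conditions say that $s=\Delta+1$ and $s=h$. Hence every equation in \eqref{eq:horner} can be written as $\sum_{\tau,s,u}cX=c'$. Here $c'\in\{0,1\}$, and $c$ is a sum of products of selectors with coefficients $\pm1$, $-v_j$ or $\pm q$. For even $q$, we take this form as the definition.

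Put $\rho=1/q$, and let $\theta_j$ be $\rho$ times the value of the label $j$. To each equation we attach $\alpha=\rho cX-\rho^4c'$. This is a polynomial in $\rho$, the $\theta_j$, the selectors and $X$. It has degree one in $X$, and its coefficients do not depend on $q$.

For $J\subseteq\cL_b$, write $\langle\alpha,\beta\rangle_{b,J}=\EE\,\alpha(z)\beta(z')$, where $z$ is uniform in $\uq^{\cL}$ and $z'$ is obtained by redrawing the labels in $J$. The \emph{energy} of $X$ is
\begin{equation}\label{eq:energy}
\begin{aligned}
\cE={}&\sum_\alpha\langle\alpha,\alpha\rangle_{1,\{\tau,s,u\}}+\langle X,1-X\rangle_{1,\{w\}}+\sum_{i,j}\langle\sigma_{\tau=G_{ij}}X,1-X\rangle_{b(j),\{v_j\}}\\
&+\langle\sigma_{sw=q},1\rangle_{1,\emptyset}+\sum_b\langle X,1-X\rangle_{b,\emptyset},
\end{aligned}
\end{equation}
where $b(j)$ is the block of $v_j$. All terms are non-negative, and
\[\langle\alpha,\alpha\rangle_{1,\{\tau,s,u\}}=q^{-8}\,\EE_{v,w}\Big(\sum_{\tau,s,u}cX-c'\Big)^2 .\]
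The last sum in \eqref{eq:energy} vanishes on arrays and will be needed only later.

\begin{lemma}\label{lem:array}
Let $q$ be sufficiently large.
\begin{enumerate}
\item Every array has $\cE(X)=\Omega(q^{-11})$.
\item If $q$ is prime, then to each $\varphi$ one can assign an array $X_\varphi$, each entry of which depends on at most $m^2q$ unknowns, so that $\pE\,\cE(X_\varphi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q$ is composite, then the term with $\sigma_{sw=q}$ is at least $q^{-2}$. So let $q$ be prime. Call $v$ \emph{defective} if $X(v,\cdot)$ depends on $w$, or if an equation fails at $v$ for some $w$. These events contribute at least $q^{-5}$ and $q^{-9}$, respectively, to the energy conditioned on $v$. Thus at most a $q^9\cE$ fraction of the points are defective. Call a line in direction $j$ \emph{defective} if it contains a defective point, or if for some $i$ the bits of $G_{ij}$ are not constant along it. The second event contributes at least $q^{-6}$ to the energy conditioned on the line. So an $O(q^{10}\cE)$ fraction of the lines are defective.

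Let $\varphi_i(v)$ be the residue of $H_{i1}(0)$ at $v$, with $w=0$. On a line in direction $j$ that is not defective, \eqref{eq:horner} gives $\varphi_i(v)\equiv\sum_{s\le\Delta}G_{ij}(s)v_j^s$, with coefficients that are constant on the line. The last two equations of \eqref{eq:horner} now show that $v$ is satisfied if no line through it is defective. By Proposition~\ref{prop:gap}, $q^{10}\cE=\Omega(1/q)$.

(2) Interpolate $\varphi_i$ by an element of $\cC$ at the points $0,\dots,\Delta$ of the line through $v$ in direction $j$. Fill $G_{ij}$ with its coefficients and $H_{ij}$ with the Horner values, represented in $\uq$ and padded with zeros. Give each carry the value that makes its equation true, if there is such a value in $\uq$. Set all other entries to zero. Let $X_\varphi=1$ exactly when $u$ is less than the corresponding entry. The bits at $v$ depend only on the unknowns on the lines through $v$. All terms of \eqref{eq:energy} outside the first sum vanish for every $\varphi$. If $v$ is satisfied, then all equations hold at $v$. Now apply Proposition~\ref{prop:pseudo}(2).
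\end{proof}

\subsection{The inequality}
Our models have sorts $Y_1,\dots,Y_k$, and two further sorts $A_j,Z_j$ for each label $j$. They carry a constant $\rho$ and a function $X$ on $Y_1\times\dots\times Y_k$. For each selector, there are functions $\sigma,\xi_\sigma$ on $Y_1$. For each label $j\in\cL_b$, there are functions
\[\theta_j,\omega_j\text{ on }Y_b,\quad\vartheta_j\text{ on }A_j,\quad R_j\text{ on }A_j\times Y_b,\quad U_j\text{ on }Y_b\times Z_j\text{ and on }A_j\times Z_j .\]
All of these take arbitrary values in $[0,1]$. For $y,y'\in Y_b\cup A_j$, put
\[\kappa_j(y,y')=\Big(\EE_{z\in Z_j}(2U_j(y,z)-1)(2U_j(y',z)-1)\Big)^2 .\]
This is the squared inner product of two vectors of norm at most one. It serves as a test for equality of the label $j$.

The following non-negative expressions force the labels and selectors to have their intended meaning. We omit the index $j$ on the right side, where $y\in Y_b$ and $a\in A_j$:
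\begin{align*}
B_j={}&(\EE_y\omega-\rho)^2+\EE_y\,\omega\theta^2
+\EE_y(\EE_a\kappa(y,a)-\rho)^2+\EE_{y,a}\,\kappa(y,a)(\theta(y)-\vartheta(a))^2\\
&+\EE_a(1-\rho-\vartheta(a))^2(\EE_yR(a,y)-\rho)^2+\EE_{y,a}R(a,y)(\theta(y)-\vartheta(a)-\rho)^2,\\
B_\sigma={}&\EE_{y\in Y_1}\big[\sigma\widehat\Phi_\sigma^2+(1-\sigma)(\rho^4-\xi_\sigma\widehat\Phi_\sigma^2)^2\big].
\end{align*}
Here $\widehat\Phi_\sigma=\rho^2\Phi_\sigma(\theta/\rho,1/\rho)$, which is a polynomial in $\rho$ and the $\theta_j$. Let $B$ be the sum of all $B_j$ and $B_\sigma$.

For $J\subseteq\cL_b$, put $I=\cL_b\setminus J$ and $\kappa_I=\prod_{j\in I}\kappa_j$. For functions $\alpha,\beta$ on $Y_1\times\dots\times Y_k$ and $\rho>0$, define
\[\langle\alpha,\beta\rangle_{b,J}=\rho^{-|I|}\,\EE\,\kappa_I(y_b,y_b')\,\alpha(\mathbf y)\beta(\mathbf y'),\]
where $\mathbf y=(y_1,\dots,y_k)$ is random and $\mathbf y'$ is obtained by redrawing $y_b$. Formula \eqref{eq:energy} now defines the energy $\cE$ of a model. Its terms are still non-negative, because $\kappa_I$ is pointwise non-negative and, by the Schur product theorem, psd. Finally, let
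\begin{gather}
Q=\sum_b\sum_{J\subseteq\cL_b}\big(\langle1,1\rangle_{b,J}-1\big),\notag\\
P=B+\rho^{r+156}\big(Q+\cE-\rho^{24}+K\rho^{25}\big),\label{eq:P}
\end{gather}
where $K$ is a large constant. Since $|I|\le r$, all denominators cancel. So $P$ is a sorted expression, and $P=B$ when $\rho=0$. The numerical exponents matter only in that they do not depend on $\ell$.

Every array $X$ gives a model $\mathcal W_X$. Take $Y_b=\uq^{\cL_b}$, $A_j=\uq$ and $Z_j=\{0,1\}^{\uq}$, all with the uniform measure. Give $\rho$, $\theta_j$, $\sigma$ and $X$ their earlier meanings. Writing $y(j)$ for the label $j$ of $y$, put
\begin{gather*}
\vartheta_j(a)=a/q,\qquad\omega_j(y)=[y(j)=0],\qquad R_j(a,y)=[y(j)=a+1],\\
U_j(y,z)=z_{y(j)},\qquad U_j(a,z)=z_a,
\end{gather*}
where brackets denote indicators. Put $\xi_\sigma=\Phi_\sigma^{-2}$ where $\Phi_\sigma\ne0$, and $\xi_\sigma=0$ elsewhere. Then $\kappa_j$ is the indicator of equality. Hence $B=Q=0$, the two definitions of $\cE$ agree, and
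\begin{equation}\label{eq:honest}
P(\mathcal W_X)=q^{-r-156}\big(\cE(X)-q^{-24}+Kq^{-25}\big).
\end{equation}

\subsection{Validity of the inequality}
We show that a model with $P<0$ would be close to some $\mathcal W_X$. The first step is to recover the labels.

\begin{lemma}\label{lem:labels}
Suppose $\rho>0$ is sufficiently small and $B_j\le\rho^{156}$, where $j\in\cL_b$. Then there is an integer $q=1/\rho+O(\rho^{24})$, and there are disjoint sets $Y^0,\dots,Y^{q-1}\subseteq Y_b$ of total measure $1-O(\rho^{24})$, such that for all $y,y'\in Y^i$,
\[\theta_j(y)=i\rho+O(\rho^{25})\qquad\text{and}\qquad\kappa_j(y,y')\ge1-O(\rho^{24}).\]
\end{lemma}

\begin{proof}
Put $\gamma=\rho^{26}$, so that $B_j\le\gamma^6$. Call $y\in Y_b$ \emph{regular} if
\[|\EE_a\kappa(y,a)-\rho|\le\gamma\quad\text{and}\quad\EE_a\kappa(y,a)(\theta(y)-\vartheta(a))^2\le\gamma^3 .\]
Call $a\in A_j$ \emph{regular} if
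\[|1-\rho-\vartheta(a)|\,|\EE_yR(a,y)-\rho|\le\gamma^2\quad\text{and}\quad\EE_yR(a,y)(\theta(y)-\vartheta(a)-\rho)^2\le\gamma^3 .\]
By Markov's inequality, the irregular points have measure at most $\gamma$ in each sort. Define
\begin{align*}
Y^i&=\{y\text{ regular}:|\theta(y)-i\rho|\le(2i+1)\gamma\},\\
A^i&=\{a\text{ regular}:|\vartheta(a)-i\rho|\le(2i+2)\gamma\}.
\end{align*}
The first two terms of $B_j$ show that $Y^0$ has measure at least $\rho-3\gamma$. If $y\in Y^i$, then discarding the irregular $a$ and those with $|\theta(y)-\vartheta(a)|>\gamma$ gives
\begin{equation}\label{eq:mass}
\EE_a[a\in A^i]\,\kappa(y,a)\ge\rho-3\gamma .
\end{equation}
In particular, $A^i$ has measure at least $\rho-3\gamma$. In the same way, if $a\in A^i$ and $|1-\rho-\vartheta(a)|\ge\gamma$, then $Y^{i+1}$ has measure at least $\rho-3\gamma$.

Since $\theta\le1$, the set $Y^i$ is empty for $i>2/\rho$. So there is a first index $i=q-1\le2/\rho$ for which some $a\in A^i$ has $|1-\rho-\vartheta(a)|<\gamma$. This gives $|1-q\rho|=O(\gamma/\rho)$. The sets $Y^0,\dots,Y^{q-1}$ are disjoint and each has measure at least $\rho-3\gamma$. The same holds for $A^0,\dots,A^{q-1}$. Hence the $Y^i$ cover all but $O(\gamma/\rho)$ of $Y_b$, and each $A^i$ has measure $\rho+O(\gamma/\rho)$.

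Let $y,y'\in Y^i$. By \eqref{eq:mass}, the average of $2-\kappa(y,a)-\kappa(y',a)$ over $A^i$ is $O(\gamma/\rho^2)$. So for some $a$, both $\kappa(y,a)$ and $\kappa(y',a)$ are at least $1-\eta$, where $\eta=O(\rho^{24})$. The vectors of $y$ and $y'$ then have squared norm at least $1-\eta$. Up to sign, each is within squared distance $2\eta$ of the vector of $a$. Their inner product is therefore at least $1-5\eta$ in absolute value.
\end{proof}

\begin{proposition}\label{prop:valid}
If $K$ is large enough, then $P\ge0$ on every model.
\end{proposition}

\begin{proof}
Suppose $P<0$. Then $\rho>0$ and the parenthesis in \eqref{eq:P} is negative. Since $Q\ge-O(1)$ and $\cE\ge0$, we get $K\rho^{25}=O(1)$. By choosing $K$ large, we may therefore assume that $\rho$ is as small as we wish. Also $B=O(\rho^{r+156})$, so $B\le\rho^{156}$. Put $\eta=\rho^{12}$. The implied constants below do not depend on $K$.

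\emph{Labels.} Apply Lemma~\ref{lem:labels} to every label. The integer $q$ is the same each time. Let $\mu$ be the measure on $Y_b$. Let $\mu^\circ$ be its restriction to the points that receive a value for every label in $\cL_b$, and let $L(y)\in\uq^{\cL_b}$ list these values. Then $\mu^\circ$ has mass $1-O(\eta^2)$.

At these points of $Y_1$, we have $\rho^{-2}\widehat\Phi_\sigma=\Phi_\sigma(L(y),q)+O(\rho^{23})$. So $\widehat\Phi_\sigma^2\ge\rho^4/2$ if the integer $\Phi_\sigma(L(y),q)$ is non-zero, and $\widehat\Phi_\sigma^2\le\rho^4/2$ otherwise. It follows that $\sigma$ is within $4\rho^{-8}B_\sigma=O(\eta^2)$ of the true selector of $L(y)$ in $L^1(\mu^\circ)$.

\emph{Collisions.} Fix $J\subseteq\cL_b$ and put $I=\cL_b\setminus J$. Let $e_I(y,y')$ be the indicator that $L(y)$ and $L(y')$ agree on $I$. Consider the following measures on $Y_b\times Y_b$:
\[\pi_I=\rho^{-|I|}\kappa_I\cdot\mu\otimes\mu,\qquad\pi_I^\circ=q^{|I|}e_I\cdot\mu^\circ\otimes\mu^\circ .\]
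The mass of $\pi_I$ is $\langle1,1\rangle_{b,J}$. By Lemma~\ref{lem:labels}, $\pi_I\ge(1-O(\eta^2))\pi_I^\circ$. By Cauchy-Schwarz, $\pi_I^\circ$ has mass at least $1-O(\eta^2)$. Thus every term of $Q$ is at least $-O(\eta^2)$. Since $Q+\cE<\eta^2$, every term of $Q$ is $O(\eta^2)$, and
\begin{equation}\label{eq:smallE}
\cE=O(\eta^2).
\end{equation}
Consequently $\pi_I$ and $\pi_I^\circ$ both have mass $1+O(\eta^2)$, and they differ by $O(\eta^2)$ in total variation.

\emph{Uniformity.} Put $M=q^{|\cL_b|}$, and let $p(z)=\mu^\circ(L^{-1}(z))$. The bound on the mass of $\pi^\circ_{\cL_b}$ gives
\begin{equation}\label{eq:chi}
M\sum_z(p(z)-1/M)^2=M\sum_zp(z)^2-2\sum_zp(z)+1=O(\eta^2).
\end{equation}
Let $\mu'$ be obtained by rescaling $\mu^\circ$ on each class $L^{-1}(z)$ to have mass $1/M$. If a class has mass zero, we put this mass on a new point of $\mu$-measure zero, at which all functions take arbitrary values in $[0,1]$. By \eqref{eq:chi}, the measure $\lambda=|\mu^\circ-\mu'|$ has mass $\|\lambda\|=O(\eta)$. Put $\pi_I'=q^{|I|}e_I\cdot\mu'\otimes\mu'$. Expanding $\mu^\circ\otimes\mu^\circ-\mu'\otimes\mu'$, and applying Cauchy-Schwarz to the part that is quadratic in $\lambda$, we get
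\[\|\pi_I^\circ-\pi_I'\|\le2\|\lambda\|+q^{|I|}\!\int e_I\,d(\lambda\otimes\lambda)\le2\|\lambda\|+M\sum_z(p(z)-1/M)^2=O(\eta).\]
Therefore, for all bounded $\alpha$ and $\beta$,
\begin{equation}\label{eq:ideal}
\langle\alpha,\beta\rangle_{b,J}=\EE'\alpha(\mathbf y)\beta(\mathbf y')+O(\eta\|\alpha\|_\infty\|\beta\|_\infty).
\end{equation}
Under $\EE'$, the tuple $\mathbf y$ is drawn from the product of the measures $\mu'$, and $\mathbf y'$ is obtained by redrawing $y_b$ conditioned on its labels in $I$. The two tuples have the same law. Their labels are distributed exactly as $z$ and $z'$ in the definition of the energy of an array.

\emph{Rounding.} By \eqref{eq:smallE}, \eqref{eq:ideal} and the last sum in \eqref{eq:energy}, we have $\EE'X(\mathbf y)(1-X(\mathbf y'))=O(\eta)$ when one coordinate is redrawn within its class. Redraw the $k$ coordinates in turn, and use the inequality $a(1-c)\le a(1-b)+b(1-c)$ for $a,b,c\in[0,1]$. We obtain $\EE'\bar X(1-\bar X)=O(\eta)$, where $\bar X$ is the conditional mean of $X$ given all labels. Let $X^*$ be the array obtained by rounding $\bar X$ to $\{0,1\}$. Then
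\[\EE'|X-X^*\circ L|\le2\,\EE'\bar X(1-\bar X)=O(\eta).\]

Thus $X$, $\rho$, the $\theta_j$ and the selectors are all within $O(\eta)$, in $L^1$ with respect to $\EE'$, of their values for the array $X^*$. The functions in \eqref{eq:energy} are fixed polynomials in these quantities, which lie in $[0,1]$. By \eqref{eq:smallE} and \eqref{eq:ideal}, $\cE(X^*)=O(\eta)=O(q^{-12})$. For large $q$, this contradicts Lemma~\ref{lem:array}(1).
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Choose $\ell$ so that $(\ell+184)/(k\ell-1)\le1/k+\delta$. Fix $K$ as in Proposition~\ref{prop:valid}. Let $P'$ be the density expression obtained from \eqref{eq:P} by Lemma~\ref{lem:unsort}. It is valid, and we claim that it has the required property.

Suppose $P'_n+\eps=\sum\mathsf g_i^2$ with $\deg\mathsf g_i\le d$. By Bertrand's postulate, there is a prime $q=O(d^{1/(m-1)})$ that is large enough for Lemma~\ref{lem:array} and satisfies
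\[q\ge2K\qquad\text{and}\qquad q^{m-1}\ge32\cdot4^mm^2d .\]
Then $dm^2q\le N/32$. For each $\varphi$, let $W'_\varphi$ be the kernel of the model $\mathcal W_{X_\varphi}$. These kernels share one probability space. We can therefore generate all the $k$-graphs $G_\varphi=\mathbb G(n,W'_\varphi)$ from the same $n$ random points, using one uniform threshold in $[0,1]$ for each potential edge.

Once the points and thresholds are fixed, each edge of $G_\varphi$ depends on at most one entry of $X_\varphi$, and so on at most $m^2q$ unknowns. Hence $\mathsf g_i(G_\varphi)$ is a sum of functions of at most $N/32$ unknowns each. By Proposition~\ref{prop:pseudo}(1), $\pE\,\mathsf g_i(G_\varphi)^2\ge0$. Now average over the points and thresholds. By \eqref{eq:sample}, \eqref{eq:honest} and Lemma~\ref{lem:array}(2),
\[0\le\eps+\pE\,P'(W'_\varphi)=\eps-c_0q^{-r-180}(1-K/q).\]
Thus $\eps\ge\frac12c_0q^{-\ell-184}\ge c\,d^{-1/k-\delta}$, where $c>0$ does not depend on $n$ or $d$. The second claim follows because an $f$-flag sos is $f^k$-sos.
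\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $P$ from Theorem~\ref{thm:main}(2), with a parameter $\delta'$. By \eqref{eq:inj}, there are constants $C_0,C_1$ such that $\pp_n=(P_n+C_0/n)/C_1$ takes values in $[0,1]$. A certificate for $\pp_n$ with error $O(1/n)$ gives one for $P_n$ with error $O(1/n)$. Hence $d^{1/k+\delta'}=\Omega(n)$ and $f^{1+k\delta'}=\Omega(n)$. Now choose $\delta'$ small enough.
\end{proof}

\section{Summary and Discussion}\label{sec:discussion}

For symmetric polynomials of bounded degree on $\cV_{n,k}$, our results give the following costs, uniformly in $n$.
\begin{enumerate}
\item If $\pp$ is $d$-sos, then flag products on $2kd$ vertices suffice, and this is optimal. The best SDP size is $(d^{k-1}/\log^kd)^de^{O(d)}$.
\item If $\pp$ only takes values in $[0,1]$, then error $\eps$ is reached with flags of size $O(\eps^{-1})$ and degree $O(\eps^{-k})$. No smaller exponent works for all bounded degrees.
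\end{enumerate}
Combining the two, for each $\delta>0$ there is a fixed inequality for which the first level of the sos hierarchy with error $\eps$ has size at least $\exp(\eps^{-k+\delta})$, in any SDP representation, for small $\eps$ and large $n$. Listing all $k$-graphs on $O(1/\eps)$ vertices takes $\exp(O(\eps^{-k}))$ steps.

Our lower bound concerns identities for $\pp+\eps$, which are what an SDP produces. It does not address approximation by a sos in the supremum norm, the notion used in \cite[Proposition~6.2]{RSST}. The expression $P$ depends on $\delta$ and involves large $k$-graphs. We do not know whether a single expression has error $\Omega(1/f)$, or whether inequalities between very small graphs converge faster. Finally, Propositions~\ref{prop:order} and~\ref{prop:counter} determine the optimal order, but they place the optimal size of an individual flag only between $kd+1$ and $2kd$.

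\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

We may assume that $j$ is large. For the lower bound, put $v=\lceil j/\log j\rceil$. There are at least $(\binom vk/j)^j$ labeled $k$-graphs on $v$ vertices with $j$ edges. Each isomorphism class contains at most $v!=e^{O(j)}$ of them.

For the upper bound, explore the $k$-graph by breadth-first search, numbering the vertices as they are discovered. When a vertex is processed, mark, one at a time, the edges through it that still contain an undiscovered vertex. If $a$ edges are marked in total, then there are at most $ka$ vertices. The marked edges are determined by the number marked at each vertex, the number of new vertices in each, and at most $k-2$ further old vertices for each. This gives $e^{O(j)}a^{(k-2)a}$ possibilities.

The unmarked edges form a set of size at most $j-a$ among at most $M=(ka)^k$ candidates. For $0<x\le1$, the number of such sets is at most $x^{-(j-a)}e^{Mx}$. Taking $x=\min(1,j/M)$ gives the bound $e^{O(j)}\max(1,a^k/j)^{j-a}$. If $a^k\le j$, then the total count is $e^{O(j)}$. Otherwise, writing $a=\beta j$, it is at most
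\[e^{O(j)}a^{(k-2)a}(a^k/j)^{j-a}=e^{O(j)}\big(j^{k-1}\cdot\beta^kj^{-\beta}\cdot\beta^{-2\beta}\big)^j .\]
We have $\beta^{-2\beta}\le e^{2/e}$ and $\beta^kj^{-\beta}\le(k/(e\log j))^k$. Summing over $a\le j$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:tensor}}\label{app:tensor}

We follow the argument of \cite{Vid}, by induction on $m$. If $m=2$, then either $\eta=0$ and $g\in\cC\otimes\cC$, or $q\eta\ge1/2$ and there is nothing to prove.

Let $m\ge3$. For each hyperplane $\pi$, let $g_\pi\in\cC^{\otimes(m-1)}$ be closest to $g$ on $\pi$. Let $E$ be the set of points at which $g$ differs from $g_\pi$ for some hyperplane $\pi$ through the point. By induction, $E$ has density $\epsilon=O(q\eta)$. Call $\pi$ \emph{heavy} if $E$ has density at least $2^{-m}$ in $\pi$, and \emph{light} otherwise. In each direction, at most a $2^m\epsilon$ fraction of the hyperplanes are heavy. We may assume that $2^m\epsilon<1/2$.

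We claim that $g_\pi$ and $g_{\pi'}$ agree on $\pi\cap\pi'$ whenever $\pi$ and $\pi'$ are light. Suppose they disagree at some point, and consider the line through it in a third direction. They disagree at more than half of the points of this line. So more than half of the hyperplanes $\pi''$ transverse to the line disagree somewhere with $\pi$ or with $\pi'$. Say that more than a quarter of them disagree with $\pi$. Each such disagreement occupies more than a $2^{-(m-2)}$ fraction of $\pi\cap\pi''$, and lies in $E$. Hence $\pi$ is heavy, a contradiction.

Choose $\Delta+1=(q+1)/2$ light hyperplanes in the first direction, and let $\tilde g\in\cP$ interpolate their polynomials. On a light hyperplane $\pi$ in the second direction, $\tilde g$ and $g_\pi$ agree on $\Delta+1$ parallel slices, and so they coincide. Thus $\tilde g=g$ outside $E$ and the heavy hyperplanes in the second direction. This exceptional set has density at most $(1+2^m)\epsilon=O(q\eta)$. \qed

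\end{document}
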